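\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\slope}{slope}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\si}{\sigma}
\newcommand{\cir}[1]{\langle #1\rangle}

\begin{document}

\title[Fission trees via dominant sheets]{Fission trees via dominant sheets:\\ a short proof of the classification\\ of wild Riemann surfaces}
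\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch, Dou\c{c}ot and Rembado proved that the genus and the fission forest classify twisted wild Riemann surfaces of type $A$ up to admissible deformation. We give a short proof. If one picks the dominant sheet of each Stokes circle, then the slopes of all differences of exponential factors are given by one formula, which holds because positive leading terms cannot cancel. Two irregular classes with the same fission tree are then joined by a complex line with finitely many points removed. The same choice of sheets also yields the product decomposition of the configuration spaces and the realisability of every fission tree.
\end{abstract}

\maketitle

\section{Introduction}

When a Riemann surface with marked points moves in a family, its character varieties form a flat bundle over the base, and the monodromy of this bundle gives the familiar actions of braid groups and mapping class groups. Connections with irregular singularities have further parameters that can be moved in the same way: the exponents $q$ of the factors $e^q$ in their formal solutions. The permitted motions, called \emph{admissible deformations}, appear for generic connections in \cite{JMU}, and for all untwisted connections in \cite{gbs}. In the twisted setting of \cite{twcv}, where $q$ may involve roots of the local coordinate, the object that moves is a rank $n$ \emph{wild Riemann surface}. It consists of:
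\begin{itemize}
\item a compact connected Riemann surface $\Sigma$,
\item finitely many marked points on $\Sigma$, and
\item at each marked point a rank $n$ \emph{irregular class} $\Theta$, that is, a Galois-stable multiset of $n$ polar parts of Puiseux series.
\end{itemize}
The Galois orbits in $\Theta$ are its \emph{Stokes circles}. Boalch, Dou\c{c}ot and Rembado \cite{BDR} attached to $\Theta$ a decorated tree $\cT(\Theta)$, its \emph{fission tree} (see \S\ref{ssn: trees}), extending the untwisted theory of \cite{rsode,DRT,DR}. The isomorphism classes of the trees at the marked points form a multiset $\mathbf F$, the \emph{fission forest}. They used these objects to settle two questions.

\medskip
\noindent\textbf{Qn.\,1)} Which wild Riemann surfaces can be deformed into one another?

\begin{thm}[{\cite[Thm.~1.1]{BDR}}]\label{thm: main}\

a) Two irregular classes $\Theta,\Theta'$ at a point are admissible deformations of each other if and only if $\cT(\Theta)\cong\cT(\Theta')$.

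b) Two rank $n$ wild Riemann surfaces are admissible deformations of each other if and only if they have the same genus and the same fission forest.
\end{thm}

Our aim is a direct proof of this theorem. Order the polar parts by the growth of their exponentials along a ray. Let $p\succeq q$ be the largest elements of two Stokes circles, and let $\si$ be the monodromy. In the identity
\[
p-\si^s q=(p-q)+(q-\si^s q)
\]
both brackets are $\succeq0$, so their leading terms cannot cancel. This expresses the slope of every difference in terms of the tree (Proposition \ref{prop: key}). It follows that two classes with the same tree can be listed as $n$-tuples $Q,Q'$ so that
\[
Q_t=(1-t)Q+tQ'
\]
is an admissible deformation, once at most $\binom n2$ values of $t\in\C$ are removed.

\medskip
\noindent\textbf{Qn.\,2)} What is the space of all the local deformations?

\medskip
Number the Stokes circles of $\Theta$ and choose an element of each. The result is a \emph{pointed irregular type} $Q$. Its deformations of bounded slope form a configuration space $\bB(Q)$, defined in \S\ref{ssn: config}.

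\begin{thm}[{\cite[Thm.~1.3]{BDR}}]\label{thm: product}
There is a decomposition $\bB(Q)\cong\prod_{v\in\IV^\flat}\bB_v$ over the vertices of the truncated fission tree. If $v$ has $d$ non-empty children, then $\bB_v$ is a point when $d=0$, and otherwise it is one of the spaces
\[
X_d=\{c\in\C^d\mid c_i\ne c_j\text{ for }i\neq j\},\qquad
X^*_{d,N}=\{c\in(\C^*)^d\mid c_i^N\ne c_j^N\text{ for }i\neq j\}.
\]
\end{thm}

In \cite{BDR} the first theorem is deduced from the second. One circle is treated with an auxiliary tree, and two circles with a computation from \cite{Dou}. A case analysis of the possible branchings then describes all the realisations of a tree, whence the product decomposition, the connectedness of $\bB(Q)$, and finally the classification. Our proof of Theorem \ref{thm: main} uses no auxiliary tree, branching analysis or configuration space. Part a) is proved from the definitions. Part b) also uses, as \cite{BDR} does, the classical fact that all compact Riemann surfaces of genus $g$ occur in one connected family.

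Several ingredients have clear precedents. Goresky, Kottwitz and MacPherson \cite[\S4.8]{GKM} showed, one coefficient at a time, that fixing a Weyl group element and the valuations of all the roots gives an open subset of a linear space. Dou\c{c}ot, Rembado and Yamakawa \cite{DRY} describe twisted deformation spaces for all reductive groups in the same spirit. Our straight line, and our proof of Theorem \ref{thm: product}, are elementary uses of that linearity. To apply it one must first show that the tree determines the Galois permutation and all the slopes. This is \cite[Thm.~3.17]{BDR}, and it has a classical counterpart for plane curves \cite[Ch.~4]{Wall}. Our contribution is to reduce this step to the identity above. The order itself is the usual dominance order of Stokes theory (see \cite{tops}), and it singles out one of the ``compatible'' pointings of \cite[Defn.~2.4]{BDR}.

\subsection{Layout of the paper}
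Section \ref{sn: setting} fixes the definitions, and Section \ref{sn: classn} proves Theorem \ref{thm: main}. Section \ref{sn: config}, which is not needed for that, proves Theorem \ref{thm: product} and shows that every abstract fission tree occurs.

\section{General setting}\label{sn: setting}

\subsection{Irregular classes and irregular types}
Fix a point of $\Sigma$, a local coordinate $z=1/x$ vanishing there, and a branch of $\log x$ on a small sector. The \emph{exponential factors} are the elements of the vector space
\[
P=\bigoplus_{k\in\Q_{>0}}\C\,x^k .
\]
For $q\in P$ let $E(q)$ be the finite set of exponents occurring in $q$, and let $\slope(q)=\max E(q)$. Throughout, $\max\emptyset=0$, so only $q=0$ has slope zero. The monodromy is the linear automorphism $\si$ of $P$ given by
\[
\si(x^k)=e^{-2\pi\sqrt{-1}\,k}x^k .
\]
It preserves slopes and has finite orbits. An orbit $I=\cir q$ is a \emph{Stokes circle}, and we call its elements its \emph{sheets}.

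An \emph{irregular class} of rank $n$ is a formal sum $\Theta=\sum_{i=1}^m n_iI_i$ of distinct Stokes circles, with integers $n_i\ge1$ and $\sum n_i|I_i|=n$. A \emph{full irregular type} is a list $Q=(u_1,\dots,u_n)\in P^n$ such that
\begin{equation}\label{eq: galois}
\si u_\alpha=u_{w(\alpha)}\qquad(\alpha=1,\dots,n)
\end{equation}
for some permutation $w$. Forgetting the order of the list gives an irregular class $[Q]$.

One may view $P$ as the Puiseux series in $z$ modulo those with no pole, the slope being the order of the pole. A different coordinate or logarithm therefore acts on $P$ by a linear automorphism which preserves slopes and commutes with $\si$. The invariants of \S\ref{sn: classn} are built from slopes and $\si$, so they do not depend on these choices.

\subsection{Admissible deformations}

\begin{defn}[{\cite[Defn.~2.5]{BDR}}]
A family $\Theta_b$ of irregular classes over a connected complex manifold $\IB$ is \emph{admissible} if, locally on $\IB$, we have $\Theta_b=[Q_b]$ for full irregular types $Q_b=(u_1(b),\dots,u_n(b))$ with holomorphic coefficients, such that each number $\slope(u_\alpha(b)-u_\beta(b))$ is independent of $b$. Two members of such a family are \emph{admissible deformations} of each other.
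\end{defn}

An admissible family of wild Riemann surfaces over $\IB$ is a holomorphic family of smooth compact Riemann surfaces, with marked points given locally by disjoint holomorphic sections, and with irregular classes that vary admissibly when written in a fibre coordinate along each section. Two wild Riemann surfaces are admissible deformations of each other if a finite chain of such families connects them \cite[\S3.7]{BDR}.

\subsection{Dominant sheets}
For $u\in P$, write $u\succ0$ if $u\neq 0$ and the leading coefficient of $u$ has argument in $(-\pi/2,\pi/2]$. The non-zero complex numbers with such an argument are closed under addition, and include exactly one of $\pm c$ for each $c\neq0$. Hence the rule $p\succ q\Leftrightarrow p-q\succ0$ is a total order on $P$, and
\begin{equation}\label{eq: nocancel}
u,v\succeq0\quad\Longrightarrow\quad\slope(u+v)=\max\bigl(\slope(u),\slope(v)\bigr).
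\end{equation}
Analytically, $p\succ q$ says that $|e^{p-q}|\to\infty$ along the ray $\arg x=-\varepsilon$ for all small $\varepsilon>0$.

\begin{defn}
The \emph{dominant sheet} of a Stokes circle is its largest element.
\end{defn}

\section{Classification of admissible deformations}\label{sn: classn}

\subsection{One Stokes circle}
The \emph{levels} of a Stokes circle $I=\cir q$ are the slopes of the differences of distinct sheets. They form the set
\[
L(I)=\{\slope(q-\si^sq)\mid s\in\Z\}\setminus\{0\}.
\]

\begin{lem}
For all $q\in I$ and $s\in\Z$,
\begin{equation}\label{eq: one}
\slope(q-\si^sq)=\max\{k\in E(q)\mid sk\notin\Z\}=\max\{k\in L(I)\mid sk\notin\Z\}.
\end{equation}
\end{lem}

\begin{proof}
The first equality holds because $\si^s$ rescales $x^k$, and fixes it exactly when $sk\in\Z$. It shows that $L(I)\subset E(q)$, and that the first maximum is zero or lies in $L(I)$. The second equality follows.
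\end{proof}

\subsection{Two Stokes circles}
The \emph{fission exponent} of two Stokes circles is
\[
f(I,J)=\min\{\slope(p-q)\mid p\in I,\ q\in J\}.
\]

\begin{remark}
This is the number $f$ defined in \cite[\S3.2]{BDR} as the largest exponent left in $p$ or $q$ after their ``common parts'', the longest conjugate truncations, are removed. Indeed the truncations of $p$ and $q$ to exponents $\ge k$ are conjugate exactly when $k>f(I,J)$. So the common parts consist of the terms of exponent $>f(I,J)$, and if $f(I,J)>0$ then it lies in $E(p)\cup E(q)$.
\end{remark}

\begin{prop}\label{prop: key}
Let $p,q$ be the dominant sheets of Stokes circles $I,J$, possibly equal, and let $f=f(I,J)$. Then $f=\slope(p-q)$, the sets $L(I)$ and $L(J)$ have the same elements $>f$, and for all $s\in\Z$
\begin{equation}\label{eq: key}
\boxed{\ \slope(p-\si^sq)=\max\Bigl(\{f\}\cup\{k\in L(I)\cup L(J)\mid sk\notin\Z\}\Bigr).\ }
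\end{equation}
\end{prop}

\begin{proof}
As $\slope(p-\si^sq)=\slope(q-\si^{-s}p)$, the statement is symmetric and we may assume $p\succeq q$. Then $p-q\succeq0$ and $q-\si^sq\succeq0$, so by \eqref{eq: nocancel}
\begin{equation}\label{eq: split}
\slope(p-\si^sq)=\max\bigl(\slope(p-q),\ \slope(q-\si^sq)\bigr).
\end{equation}
Minimising over $s$ gives $f=\slope(p-q)$. Thus $p$ and $q$ have the same terms of exponent $>f$, and so, by the first equality in \eqref{eq: one}, the same levels $>f$. Substituting \eqref{eq: one} in \eqref{eq: split} now gives \eqref{eq: key}.
\end{proof}

\subsection{Fission data}
The \emph{fission datum} of $\Theta=\sum n_iI_i$ consists of the multiplicities $n_i$, the sets $L_i=L(I_i)$ and the numbers $f_{ij}=f(I_i,I_j)$, up to renumbering of the circles.

\begin{thm}\label{thm: data}
Two irregular classes $\Theta,\Theta'$ are admissible deformations of each other if and only if they have the same fission datum. In that case they lie in an admissible family over the complement of at most $\binom n2$ points in $\C$, where $n$ is the rank.
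\end{thm}

\begin{proof}
Suppose the data agree, number the circles accordingly, and let $q_i,q_i'$ be their dominant sheets. By \eqref{eq: key},
\[
\slope(\si^aq_i-\si^bq_j)=\slope(\si^aq'_i-\si^bq'_j)\qquad\text{for all }i,j\text{ and }a,b\in\Z.
\]
In particular $\cir{q_i}$ and $\cir{q_i'}$ have the same number $r_i$ of sheets. Let $Q=(u_\alpha)$ list the $\si^aq_i$ for $0\le a<r_i$, each $n_i$ times, and let $Q'=(u'_\alpha)$ list the $\si^aq_i'$ in the same order. Both lists satisfy \eqref{eq: galois} with the same $w$. By linearity so does
\[
Q_t=(1-t)Q+tQ',\qquad t\in\C.
\]
For $\alpha<\beta$ the differences $u_\alpha-u_\beta$ and $u'_\alpha-u'_\beta$ have the same slope. If both vanish, so does the corresponding difference in $Q_t$. Otherwise they have leading coefficients $c,c'\ne0$, and the difference in $Q_t$ has that same slope unless $(1-t)c+tc'=0$. This excludes at most one value of $t$, which is neither $0$ nor $1$. Over the remaining values, which form a connected set, $[Q_t]$ is an admissible family containing $\Theta$ and $\Theta'$.

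For the converse we show that the datum is locally constant in an admissible family $[Q_b]$. Fix $b_0$. By continuity, each inequality $\si u_\alpha\ne u_\beta$ that holds at $b_0$ also holds at all nearby $b$. So a permutation $w$ satisfying \eqref{eq: galois} at such a point $b$ satisfies it at $b_0$ too. By admissibility the numbers
\[
\slope(u_\alpha-\si^su_\beta)=\slope(u_\alpha-u_{w^s(\beta)})
\]
are then the same at $b$ and at $b_0$. Their vanishing tells us which entries are equal and which are conjugate, and their values give the $L_i$ and the $f_{ij}$.
\end{proof}

\begin{eg}
The classes
\[
\Theta=\cir{x^{3/2}+x^{1/2}}+\cir{x^{3/2}+2x^{1/2}},\qquad
\Theta'=\cir{2x^{3/2}}+\cir{-2x^{3/2}+x^{1/2}}
\]
both have $L_1=L_2=\{3/2\}$ and $f_{12}=1/2$. Interpolating between the displayed sheets fails, since the slope of $q_1(t)-q_2(t)$ is then $1/2$ at $t=0$ and $3/2$ elsewhere. The dominant sheet of the last circle is $2x^{3/2}-x^{1/2}$. Using it gives
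\[
q_1(t)=(1+t)x^{3/2}+(1-t)x^{1/2},\qquad q_2(t)=(1+t)x^{3/2}+(2-3t)x^{1/2},
\]
which is admissible over $\C\setminus\{-1,1/2\}$.
\end{eg}

\subsection{Fission trees}\label{ssn: trees}
It remains to see that the tree of \cite[\S3.4]{BDR} records exactly the fission datum. For a finite set $L\subset\Q_{>0}$, the set $A(L)$ of \emph{admissible exponents} consists of the $k\in\Q_{>0}$ that are integer linear combinations of $1$ and the elements $\ge k$ of $L$. Equivalently $sk\in\Z$, where $s$ is the least common denominator of those elements ($s=1$ if there are none).

Given $\Theta$, put $A=\bigcup_iA(L_i)$. This set contains the positive integers and has bounded denominators. For $i\ne j$ let $g_{ij}$ be the least element of $A$ greater than $f_{ij}$.

\begin{defn}
The \emph{fission tree} $\cT(\Theta)$ is obtained from copies $\cB_1,\dots,\cB_m$ of $\R_{\ge0}$, its \emph{full branches}, by gluing $\cB_i$ to $\cB_j$ along $[g_{ij},\infty)$ for all $i\ne j$. The coordinate on the branches is the \emph{height}, and the \emph{vertices} are the points with height in $A\cup\{0\}$. A vertex of height $k$ on $\cB_i$ is \emph{mandatory} if $k\in L_i$, \emph{inconsequential} if $k\in A(L_i)\setminus L_i$, and \emph{empty} otherwise. The leaf $0\in\cB_i$ has multiplicity $n_i$. Isomorphisms must preserve heights, kinds of vertices and multiplicities.
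\end{defn}

\begin{lem}\label{lem: tree}
The tree is well defined, and $f_{ij}\in A$ for $i\neq j$. Two classes have isomorphic trees if and only if they have the same fission datum.
\end{lem}

\begin{proof}
Let $q_i$ be the dominant sheets. The numbers $f_{ij}=\slope(q_i-q_j)$ satisfy $f_{il}\le\max(f_{ij},f_{jl})$, so the gluing is transitive, and $\cB_i,\cB_j$ meet exactly along $[g_{ij},\infty)$. There the two branches give each vertex the same kind, since $L_i$ and $L_j$ agree above $f_{ij}$. So the datum determines the tree, and the tree determines $n_i$, $L_i$, $A$ and $g_{ij}$.

Let $k\in E(q_i)$, and let $s$ be the least common denominator of the levels $\ge k$ of $I_i$. The last maximum in \eqref{eq: one} is then less than $k$, so $sk\in\Z$. Thus $E(q_i)\subset A(L_i)$. For $i\neq j$ we get $f_{ij}\in E(q_i)\cup E(q_j)\subset A$. Hence $f_{ij}$ is the predecessor of $g_{ij}$ in $A$, and it too is determined by the tree.
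\end{proof}

Theorem \ref{thm: data} and Lemma \ref{lem: tree} prove Theorem \ref{thm: main}\,a).

\subsection{Topological skeleta}
The pair $(g,\mathbf F)$, where $g$ is the genus, is called the \emph{topological skeleton}. We use one classical fact: \emph{for each $g$ there is a holomorphic family $\mathcal C\to T$ of compact genus $g$ Riemann surfaces, over a connected complex manifold, in which every such surface occurs.} For $g=0$ take $\mathbb P^1$ over a point, for $g=1$ the curves $\C/(\Z+\tau\Z)$ over the upper half-plane, and for $g\ge2$ the universal curve over Teichm\"uller space \cite[Ch.~XV]{ACG}.

\begin{proof}[Proof of Theorem \ref{thm: main}\,b)]
In an admissible family the genus is constant, and by part a) so is the forest.

Conversely, fix $g$ and the trees $\cT_1,\dots,\cT_\ell$ of a wild Riemann surface. Let $M$ be the complex manifold of tuples $(y,a_1,\dots,a_\ell)$, where $y\in T$ and the $a_i$ are distinct points of the fibre $\mathcal C_y$. It is connected, since $M\to T$ is an open surjection with connected fibres. For $b\in M$ consider the wild Riemann surfaces that have underlying marked surface $b$ and tree $\cT_i$ at $a_i$. By part a), applied at one marked point after another, they all lie in a single deformation class $\kappa(b)$.

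Near any point of $M$ choose a fibre coordinate $z_i$ vanishing along each section $a_i$. Put at $a_i$ an irregular class with tree $\cT_i$ whose expression in $z_i$ does not depend on $b$. This family is admissible, so $\kappa$ is locally constant, and therefore constant. Every wild Riemann surface with the given skeleton lies in some $\kappa(b)$, so the result follows.
\end{proof}

\section{Configuration spaces and realisations}\label{sn: config}

A finite set $L\subset\Q_{>0}$ is a \emph{level datum} if none of its elements is an integer linear combination of $1$ and its larger elements. Each $L(I)$ is a level datum: if $k=\slope(q-\si^sq)>0$, then by \eqref{eq: one} we have $sk\notin\Z$, while $sl\in\Z$ for all levels $l>k$.

\subsection{The product decomposition}\label{ssn: config}
Let $Q=[(n_1,q_1),\dots,(n_m,q_m)]$, with $q_i\in I_i$, be a pointed irregular type of class $\Theta$, and put $K=\max_i\slope(q_i)$. The \emph{configuration space} $\bB(Q)$ \cite[Defn.~2.10]{BDR} is the set of $(p_1,\dots,p_m)\in P^m$, with all slopes $\le K$, such that
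\begin{equation}\label{eq: config}
\slope(p_i-\si^sp_j)=\slope(q_i-\si^sq_j)\qquad\text{for all }i,j\text{ and }s\in\Z.
\end{equation}
These conditions force $\si^{|I_i|}p_i=p_i$, so $\bB(Q)$ lies in a finite-dimensional vector space.

The \emph{children} of a vertex are the vertices immediately below it, and distinct children of one vertex are \emph{siblings}. The truncated tree has the set $\IV^\flat$ of vertices of height $\le\lfloor K\rfloor+1$. Every non-integral element of $A$ is bounded by a level, and hence by $K$. So the children of the vertices in $\IV^\flat$ are exactly the vertices of height $\le K$.

\begin{proof}[Proof of Theorem \ref{thm: product}]
Applying a power of $\si$ to both $q_i$ and $p_i$ changes $\bB(Q)$ by a linear isomorphism, so we may assume that each $q_i$ is dominant. The right side $D$ of \eqref{eq: config} is then given by \eqref{eq: key}.

Condition \eqref{eq: config} can be checked one exponent at a time. Fix a rational $k\in(0,K]$, let $c_i$ be the coefficient of $x^k$ in $p_i$, and put $\zeta=e^{-2\pi\sqrt{-1}\,sk}$. The condition at $k$ is
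\[
c_i=\zeta c_j\ \text{ if }D<k,\qquad\qquad c_i\ne\zeta c_j\ \text{ if }D=k.
\]
Let $\rho_i$ be the least common denominator of the levels $>k$ of $I_i$, and let $N_i$ be the denominator of $\rho_ik$. As $L_i$ is a level datum, $N_i=1$ if and only if $k\in A(L_i)\setminus L_i$. If $f_{ij}\le k$ then $\rho_i=\rho_j$ and $N_i=N_j$.

By \eqref{eq: key}, $D\le k$ if and only if $f_{ij}\le k$ and $\rho_i$ divides $s$. For these $s$ the number $\zeta$ runs through the $N_i$th roots of unity. Moreover $D=k$ precisely when $f_{ij}=k$, or when $\zeta\ne1$ and $k\in L_i\cup L_j$. The conditions at $k$ are therefore as follows.
\begin{enumerate}
\item For $i=j$: $c_i\ne0$ if $k\in L_i$, and $c_i=0$ if $k\notin A(L_i)$.
\item For $f_{ij}<k$: $c_i=c_j$. (This is the case $\zeta=1$. The other $\zeta$ then repeat (1).)
\item For $f_{ij}=k$: $c_i^{N_i}\ne c_j^{N_i}$.
\end{enumerate}

If $k\notin A$, these just say that every $c_i$ is zero. If $k\in A$, the vertices of height $k$ on $\cB_i$ and $\cB_j$ coincide exactly when $f_{ij}<k$, and are siblings exactly when $f_{ij}=k$. So a point of $\bB(Q)$ is a function $c$ on the vertices of height $\le K$ which is zero on the empty ones, is non-zero on the mandatory ones, and satisfies (3) on siblings. Children of different vertices are independent, and this gives the product over $\IV^\flat$.

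Suppose $v\in\IV^\flat$ has children of positive height. They share one value $N$ of $N_i$. If $N=1$ they are all inconsequential, and $\bB_v=X_d$. If $N>1$ each is mandatory or empty, and at most one is empty, since $Q$ itself satisfies (1) and (3). Then $\bB_v=X^*_{d,N}$, which is a point if $d=0$.
\end{proof}

\subsection{Realisations of a fission tree}
An \emph{abstract fission tree} \cite[Defn.~3.18]{BDR} is a tree with finitely many full branches $\cB_i\cong\R_{\ge0}$, whose vertices and decorations come from level data $L_i$ and multiplicities $n_i$ as in \S\ref{ssn: trees}. It may branch only at vertices. At a branch vertex the children must be all inconsequential, or all mandatory apart from at most one empty child. The last paragraph of the proof above shows that $\cT(\Theta)$ satisfies this (two leaves are never siblings, as $f_{ij}\in A$). The converse makes the classification sharp.

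\begin{prop}[cf.~{\cite[Cor.~3.28]{BDR}}]
Every abstract fission tree is the tree of an irregular class whose dominant sheets have non-negative integer coefficients.
\end{prop}

\begin{proof}
Choose a height $\eta$ above all branch vertices and mandatory vertices. Assign distinct positive integers $c(v)$ to the non-empty vertices $v$ of height $h(v)\le\eta$. Let $q_i=\sum c(v)x^{h(v)}$, summed over those lying on $\cB_i$. Each coefficient of $q_i-\si^sq_i$ is zero or has positive real part, so $q_i$ is dominant.

Since $L_i\subset E(q_i)\subset A(L_i)$, the largest $k\in E(q_i)$ with $sk\notin\Z$, if there is one, lies in $L_i$. Each $k\in L_i$ arises in this way, on taking for $s$ the least common denominator of the larger elements of $L_i$. So $L(\cir{q_i})=L_i$ by \eqref{eq: one}.

For $i\neq j$, the two children through which $\cB_i$ and $\cB_j$ separate are not both empty, so their height is $\slope(q_i-q_j)>0$. By Proposition \ref{prop: key} this equals $f(\cir{q_i},\cir{q_j})$. Hence the circles are distinct, and $\sum n_i\cir{q_i}$ has the given tree.
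\end{proof}

\section{Outlook}

The straight line makes sense for any reductive structure group, once two irregular types have the same Weyl group element and the same slopes along all the roots. The choice of dominant sheets, on the other hand, uses that an irregular type of type $A$ is a list of scalar functions. It would be interesting to know whether a signed version of it shortens the treatment in \cite{DRY} of the fission trees of types $B$, $C$ and $D$.

\end{document}
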